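\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\newtheorem{exam}[defi]{Example}

\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{assumption}[defi]{Assumption}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\Z}[1]{\zz_{#1}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lw}{L_\star}
\newcommand{\rk}{\operatorname{rank}}

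\title[Ranks of Floer differentials]{Lagrangian intersections via ranks of Floer differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimal Lagrangian $SU(3)/(SO(3)\Z{3})\subset \CP^5$ is not Hamiltonian displaceable. This settles the first open case of a question of Iriyeh.

This Lagrangian is not relatively spin, and its Floer homology in characteristic two vanishes for all local systems. Nevertheless, the least number of points in which it meets a transverse Hamiltonian image is eight, which is its Morse number.

The proof compares the Floer complexes of a monotone Lagrangian for two local systems. Using barcodes, we show that the difference between the ranks of their differentials is a Hamiltonian invariant, which can be nonzero when both complexes are acyclic. We also deduce topological restrictions on displaceable Lagrangians of large minimal Maslov number.
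\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A closed Lagrangian submanifold $L$ of a symplectic manifold $M$ is \emph{displaceable} if $L\cap\phi(L)=\emptyset$ for some Hamiltonian diffeomorphism $\phi$. The usual way to exclude this is to show that the Floer homology $HF(L,L)$ is nonzero. Its rank then bounds the number of transverse intersection points from below. When $HF(L,L)=0$ one says that $L$ is \emph{narrow}, and in that case it is often hard to decide whether $L$ is displaceable.

The difficulty already appears for the most symmetric Lagrangians of projective space. Iriyeh \cite{Iri} studied the minimal Lagrangians
\begin{equation}\label{eq:list}
\frac{SU(p)}{\Z{p}},\qquad \frac{SU(p)}{SO(p)\Z{p}},\qquad \frac{SU(2p)}{Sp(p)\Z{2p}},\qquad \frac{E_6}{F_4\Z{3}}
\end{equation}
considered by Amarzaya and Ohnita \cite{AO}, and asked whether they are all non-displaceable \cite[Section~5]{Iri}. For $p=2$ they are real projective spaces. The first family is non-displaceable when $p$ is a prime power, by work of Iriyeh and of Evans and Lekili \cite{EL19}; see \cite{SBZ} for an application to quantum information. For the other values of $p$, Smith \cite{Smi} showed that this family is narrow over every field. As far as we know, no member of the second family with $p\geq3$ has been decided.

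The smallest member of (\ref{eq:list}) other than a real projective space is
\begin{equation}
\Lw=SU(3)/(SO(3)\Z{3})\subset\CP^5 ,
\end{equation}
the projectivization of the set of symmetric unitary $3\times 3$ matrices. Several refinements of Floer homology are available for studying such an example:
\begin{itemize}
\item One can change the characteristic of the coefficient field. For instance, Evans and Lekili \cite{EL15} showed that the Chiang Lagrangian has nonzero Floer homology exactly in characteristic five. Outside characteristic two this requires a relative spin structure, and $\Lw$ has none.

\item One can twist by a local system of rank one \cite{Cho}, by a covering space as Damian does \cite{Dam}, or by a local system of higher rank as Konstantinov does \cite{Kon}. For $\Lw$ all these groups vanish, see Proposition~\ref{prop:narrow}.

\item One can consider the torsion of an acyclic Floer complex. This was proposed by Fukaya \cite{Fuk}, and developed in various settings by Sullivan \cite{Sul}, Lee \cite{Lee}, and Abouzaid and Kragh \cite{AK}. For narrow monotone Lagrangians, Charette \cite{Cha} defined a quantum Reidemeister torsion and asked how it relates to displaceability.
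\end{itemize}

In this paper we show that $\Lw$ is non-displaceable, and we find the exact least number of its transverse intersections with a Hamiltonian image. Our invariant is closest to the third approach: informally, it records the power of the Novikov variable in a ratio of two torsions. However, it is defined by counting ranks, and its invariance follows from the usual filtered continuation maps, with no bifurcation analysis. We do not decide the remaining open cases in (\ref{eq:list}).

\subsection{Outline of the construction}\label{ssec:outline}
Consider first a Morse function on $L$ and two local systems of rank one. The two Morse complexes have the same generators. In each of them, the number $c_i$ of generators of degree $i$ satisfies
\begin{equation}\label{eq:intro_rank}
c_i=h_i+r_i+r_{i-1},
\end{equation}
where $h_i$ is the dimension of the homology and $r_i$ is the rank of the differential from degree $i+1$ to degree $i$. Since $r_{-1}=0$, the homology groups determine the difference between the two sequences of ranks. As ranks are nonnegative, this gives lower bounds for $c_i$ which can exceed both Betti numbers. See \cite{OP} for related uses of local systems in counting Hamiltonian fixed points.

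The Floer complex of a monotone Lagrangian is periodic in the degree, so this induction has no starting point. When the period is even, (\ref{eq:intro_rank}) determines the difference of ranks only up to a multiple of $(-1)^i$. We recover the missing integer from the action filtration. It can be expressed through alternating sums of bar lengths in the two barcodes. These sums vary continuously with the Hamiltonian, so the integer is constant. It can therefore be computed for a small Hamiltonian, in terms of Morse theory.

\subsection{Statement of results}\label{ssec:results}
Coefficients are always taken in a field $\kk$ of characteristic two, and local systems have finite nonzero rank. The symplectic manifold $M$ is closed, and $L\subset M$ is a closed connected Lagrangian of dimension $n$. In Theorems~\ref{th:invariance}, \ref{th:secondary} and \ref{th:bound}, we assume that $L$ is monotone and that its minimal Maslov number $N$ is even and at least $4$.

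For a local system $\Ecal$ on $L$ and a regular pair $(H,J)$, let $r_i(H,J;\Ecal)$ be the rank of the Floer differential with coefficients in $\Ecal$, from degree $i+1$ to degree $i$.

\begin{theoremABC}\label{th:invariance}
If $\Ecal$ has rank $e$, then the integers
\begin{equation}\label{eq:defect}
\Delta_i(\Ecal)=r_i(H,J;\Ecal)-e\,r_i(H,J;\kk)
\end{equation}
do not depend on $(H,J)$. In particular, they vanish if $L$ is displaceable.
\end{theoremABC}

We call $\Delta_i(\Ecal)$ the \emph{rank defect}, and compute it in Proposition~\ref{prop:formula}. For large $N$ the answer involves the secondary Euler characteristic (see \cite{Ram}), which we take with mod $2$ coefficients:
\begin{equation}
\chi'(L)=\sum_j(-1)^{j-1}\,j\,\dim H_j(L;\Z{2}).
\end{equation}

\begin{theoremABC}\label{th:secondary}
Suppose that $2N>n+1$ and that $L$ is displaceable. Then every covering $\widetilde L\to L$ of finite degree $e$ satisfies $\chi'(\widetilde L)=e\,\chi'(L)$.
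\end{theoremABC}

The rank defect also gives lower bounds for intersections. The next one holds whether or not $L$ is narrow.

\begin{theoremABC}\label{th:bound}
Suppose that $N=n-1$, that $H_1(L;\Z{2})=0$, and that $\pi_1(L)$ has a nontrivial finite quotient. Then $L$ is non-displaceable, and
\begin{equation}
\#\big(L\cap\phi(L)\big)\geq \dim H_*(L;\Z{2})+4
\end{equation}
for every Hamiltonian diffeomorphism $\phi$ such that $\phi(L)$ is transverse to $L$.
\end{theoremABC}

Our main application is the following.

\begin{theoremABC}\label{th:main}
Let $L\subset\CP^5$ be a closed connected Lagrangian with $3H_1(L;\zz)=0$. Then $L$ is non-displaceable, and it meets each transverse Hamiltonian image in at least eight points. This applies to $\Lw=SU(3)/(SO(3)\Z{3})$, for which the bound is attained.
\end{theoremABC}

The bound is attained by a Morse function on $\Lw$. Thus $\Lw$ satisfies the Arnold inequality in its strong form, with the Morse number as lower bound, although its Floer homology is zero.

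\subsection{Organization of the paper}\label{ssec:orga}
Section~\ref{sec:periodic} contains the algebra: it relates the ranks of the differential of a periodic complex to its barcode.

Section~\ref{sec:Floer} recalls the facts about Floer complexes with local coefficients that we use.

Section~\ref{sec:invariance} proves Theorem~\ref{th:invariance}.

Section~\ref{sec:Morse} computes the rank defect and derives Theorems~\ref{th:secondary} and \ref{th:bound}.

Section~\ref{sec:CP5} treats Lagrangians in $\CP^5$ and proves Theorem~\ref{th:main}.

\section{Periodic complexes}
\label{sec:periodic}

Fix an even integer $N>0$ and a real number $A>0$.

\subsection{Barcodes}\label{ssec:barcodes}

\begin{defi}[Periodic complexes]\label{def:periodic}
A \emph{periodic complex} is a chain complex $C=(C_i,d)_{i\in\zz}$ of finite dimensional $\kk$-vector spaces, with the following data:
\begin{itemize}
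\item A basis of each $C_i$, and a real number attached to each basis vector, called its \emph{action}. For each basis vector $x$, we require $dx$ to be a combination of basis vectors of strictly smaller action.
\item A chain isomorphism $T\colon C_i\to C_{i+N}$ which maps basis vectors to basis vectors and adds $A$ to their actions.
\end{itemize}
We write $C^{\leq a}$ for the subcomplex spanned by the basis vectors of action at most $a$.
\end{defi}

Set $h_i(C)=\dim H_i(C)$ and $r_i(C)=\rk(d\colon C_{i+1}\to C_i)$. These numbers depend only on $i$ modulo $N$, and
\begin{equation}\label{eq:rank_nullity}
\dim C_i=h_i(C)+r_i(C)+r_{i-1}(C).
\end{equation}
The \emph{size} of $C$ is
\begin{equation}\label{eq:size}
|C|=\sum_{i=0}^{N-1}\dim C_i=\sum_{i=0}^{N-1}\big(h_i(C)+2r_i(C)\big).
\end{equation}

The vector spaces $H_i(C^{\leq a})$, $a\in\rr$, with the maps induced by inclusion, form a persistence module. The next lemma is the part of Barannikov's normal form \cite{Bar} that we need.

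\begin{lemma}\label{lem:barcode}
This persistence module is a finite direct sum of interval modules, indexed by a multiset $\Bcal_i(C)$ of bars $[a,b)$ with $a<b\leq+\infty$. There are $r_i(C)$ finite bars and $h_i(C)$ infinite ones. The multiset of actions of the basis of $C_i$ consists of the left endpoints of $\Bcal_i(C)$ and the finite right endpoints of $\Bcal_{i-1}(C)$.
\end{lemma}

\begin{proof}
The space $Z_i\subset C_i$ of cycles has two increasing filtrations,
\[
Z_i^a=Z_i\cap C_i^{\leq a}\qquad\text{and}\qquad B_i^b=d(C_{i+1}^{\leq b}).
\]
Two flags in a finite dimensional vector space admit a common adapted basis. Choose one. For a vector $v$ of this basis, let $a$ be the least value with $v\in Z_i^a$, and let $b$ be the least value with $v\in B_i^b$, or $+\infty$ if there is none. We have $a<b$ because $d$ strictly lowers the action. The module $H_i(C^{\leq a})=Z_i^a/B_i^a$ is the direct sum of the corresponding interval modules, and the number of finite bars is $\dim d(C_{i+1})$.

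For each $a\in\rr$, the numbers $\dim Z_i^a$ and $\dim B_{i-1}^a$ count respectively the left endpoints of $\Bcal_i(C)$ and the right endpoints of $\Bcal_{i-1}(C)$ that are at most $a$. Their sum is $\dim C_i^{\leq a}$, which proves the last claim.
\end{proof}

\subsection{Ranks and bar lengths}\label{ssec:lengths}

\begin{defi}\label{def:Psi}
Let $\ell_i(C)$ be the sum of the lengths of the finite bars of $\Bcal_i(C)$. Let $\sigma_i(C)$ be the sum of the left endpoints of its infinite bars, and let $S_i(C)$ be the sum of the actions of the basis of $C_i$. Define
\begin{equation}
\Psi(C)=\sum_{i=0}^{N-1}(-1)^i\big(\sigma_i(C)-\ell_i(C)\big),\qquad
S(C)=\sum_{i=0}^{N-1}(-1)^iS_i(C).
\end{equation}
\end{defi}

For a bounded complex the two analogous alternating sums are equal, compare \cite{BB}. For a periodic complex they differ by a multiple of $A$.

\begin{prop}\label{prop:rank_formula}
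Every periodic complex satisfies
\begin{equation}
\Psi(C)-S(C)=A\,r_{-1}(C).
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the sums of the left and right endpoints of the finite bars of $\Bcal_i(C)$, so that $\ell_i=\beta_i-\alpha_i$. Lemma~\ref{lem:barcode} gives $S_i=\sigma_i+\alpha_i+\beta_{i-1}$. Since $N$ is even,
\[
\Psi(C)-S(C)=-\sum_{i=0}^{N-1}(-1)^i(\beta_i+\beta_{i-1})=\beta_{N-1}-\beta_{-1}.
\]
By periodicity, $\Bcal_{N-1}(C)$ is the translate of $\Bcal_{-1}(C)$ by $A$. It has $r_{-1}(C)$ finite bars, so $\beta_{N-1}-\beta_{-1}=A\,r_{-1}(C)$.
\end{proof}

\subsection{Stability}\label{ssec:stability}

\begin{defi}\label{def:interleaving}
Two periodic complexes $C$ and $D$ are \emph{$\epsilon$-interleaved} if for each $i$ there are morphisms of persistence modules
\[
H_i(C^{\leq a})\to H_i(D^{\leq a+\epsilon}),\qquad H_i(D^{\leq a})\to H_i(C^{\leq a+\epsilon}),
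\]
whose two compositions are the maps induced by inclusion.
\end{defi}

We use the algebraic stability theorem of \cite{CCGGO}, in the form proved by Bauer and Lesnick.

\begin{theo}[\cite{BL}]\label{th:stability}
If two pointwise finite dimensional persistence modules are $\epsilon$-interleaved, then there is a partial bijection between their barcodes with the following properties. Corresponding endpoints of matched bars differ by at most $\epsilon$, and every unmatched bar has length at most $2\epsilon$. In particular, infinite bars are matched with infinite bars.
\end{theo}

\begin{cor}\label{cor:continuity}
If $C$ and $D$ are $\epsilon$-interleaved, then $h_i(C)=h_i(D)$ for all $i$, and
\begin{equation}
|\Psi(C)-\Psi(D)|\leq\epsilon\,\big(|C|+|D|\big).
\end{equation}
\end{cor}

\begin{proof}
The matching of the infinite bars gives $h_i(C)=h_i(D)$ and $|\sigma_i(C)-\sigma_i(D)|\leq\epsilon\,h_i(C)$. Each matched pair of finite bars, and each unmatched bar, contributes at most $2\epsilon$ to $|\ell_i(C)-\ell_i(D)|$. This difference is therefore at most $2\epsilon\,(r_i(C)+r_i(D))$. Now sum over $i$ and use (\ref{eq:size}).
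\end{proof}

\section{Floer complexes with local coefficients}
\label{sec:Floer}

The material of this section is standard. The monotone Floer complex is due to Oh \cite{Oh93}. Its versions with coefficients in coverings and in local systems are constructed in \cite{Dam,Kon}, and the action filtration is treated in \cite{LZ,KS}.

\subsection{Monotone setting}\label{ssec:setting}

In Sections~\ref{sec:Floer}, \ref{sec:invariance} and \ref{sec:Morse} we work under the following hypothesis.

\begin{assumption}\label{ass:monotone}
The symplectic manifold $(M,\omega)$ is closed, and $L\subset M$ is a closed connected Lagrangian of dimension $n$. There is $\tau>0$ such that $\omega=\tau\mu$ on $\pi_2(M,L)$, where $\mu$ is the Maslov index. The image of $\mu$ is $N\zz$, with $N$ even and $N\geq4$.
\end{assumption}

We set $A=\tau N$.

\subsection{Construction}\label{ssec:construction}

Let $H\colon[0,1]\times M\to\rr$ be a Hamiltonian, with time-one map $\phi_H$. Its \emph{chords} are the flow lines $x\colon[0,1]\to M$ with both ends on $L$. They correspond bijectively to the points of $L\cap\phi_H(L)$. We call $H$ \emph{nondegenerate} if this intersection is transverse, which includes the case where it is empty.

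A \emph{capping} of a chord $x$ is a half-disc $v$ in $M$ bounded by $x$ and by a path in $L$. We only use chords which admit a capping, and we identify two cappings of $x$ when they have the same area. A capped chord has a degree, given by the Maslov--Viterbo index, and an action
\begin{equation}
\int_0^1H_t(x(t))\,dt-\int v^*\omega .
\end{equation}
Let $T$ be the operation of gluing a disc of Maslov index $-N$ to the capping. It raises the degree by $N$ and the action by $A$. By monotonicity, the powers of $T$ act simply transitively on the cappings of a given chord.

Let $\Ecal$ be a local system of $\kk$-vector spaces on $L$, of rank $e$. We also write $\kk$ for the trivial local system of rank one. For a generic time-dependent compatible almost complex structure $J$, the moduli spaces of Floer strips of a nondegenerate $H$ are cut out transversely. We then call $(H,J)$ a \emph{regular pair}. This condition does not involve $\Ecal$. Define
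\begin{equation}
CF_i(H,J;\Ecal)=\bigoplus_{(x,v)\text{ of degree }i}\Ecal_{x(0)} .
\end{equation}
The differential is a sum over the rigid Floer strips $u\colon\rr\times[0,1]\to M$ that are compatible with the cappings. Each strip contributes the parallel transport of $\Ecal$ along its boundary component $u(\cdot,0)$.

Choose a basis of $\Ecal_{x(0)}$ for each chord $x$, and put $\|H\|=\int_0^1\max_M|H_t|\,dt$.

\begin{theo}[\cite{Oh93,Dam,Kon,LZ}]\label{th:Floer}
Under Assumption~\ref{ass:monotone}:
\begin{enumerate}
\item For each regular pair, $CF(H,J;\Ecal)$ is a periodic complex in the sense of Definition~\ref{def:periodic}.
\item For any two regular pairs and any $\epsilon>\|H-H'\|$, the continuation maps give an $\epsilon$-interleaving of $CF(H,J;\Ecal)$ and $CF(H',J';\Ecal)$.
\end{enumerate}
\end{theo}

\begin{remark}\label{rem:local_systems}
The moduli spaces and energy estimates behind this theorem do not depend on $\Ecal$. Only strips of index at most $2$ are involved, so $N\geq 4$ excludes disc and sphere bubbles. The two ends of a one-dimensional component have homotopic boundary paths, and hence the same parallel transport. This is why the identities for trivial coefficients hold for every $\Ecal$.
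\end{remark}

Each chord with a capping has exactly one capping of degree in $\{0,\dots,N-1\}$. Consequently
\begin{equation}\label{eq:size_Floer}
|CF(H,J;\Ecal)|\leq e\cdot\#\big(L\cap\phi_H(L)\big).
\end{equation}
We write $r_i(H,J;\Ecal)$ for $r_i(CF(H,J;\Ecal))$. By Corollary~\ref{cor:continuity}, the numbers $h_i(CF(H,J;\Ecal))$ do not depend on $(H,J)$, and we denote them by $h_i(\Ecal)$.

\subsection{Small Hamiltonians}\label{ssec:small}

For a Morse--Smale pair on $L$, let $CM_*(\Ecal)$ be the Morse complex with coefficients in $\Ecal$.

\begin{theo}[\cite{Flo,Oh96}; see also \cite{Bir,Dam}]\label{th:Oh}
There are a Morse--Smale pair on $L$ and a regular pair $(H^\circ,J^\circ)$ whose chords are the constant paths at the critical points. For every $\Ecal$ one has
\begin{equation}
CF_i(H^\circ,J^\circ;\Ecal)=\bigoplus_{k\in\zz}T^k\,CM_{i-kN}(\Ecal),\qquad d=d_0+T^{-1}d_1+T^{-2}d_2+\cdots,
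\end{equation}
where $d_k$ raises the Morse index by $kN-1$, and $d_0$ is the Morse differential.
\end{theo}

Here $H^\circ$ extends a small multiple of the Morse function. The strips counted by $d_0$ correspond bijectively to gradient lines, and their boundary paths follow these lines. The same data therefore work for all local systems.

\section{Invariance of the rank defect}
\label{sec:invariance}

The estimate of Corollary~\ref{cor:continuity} gets worse as the number of generators grows. So we first join two Hamiltonians by steps which are short compared with the number of chords. For a nondegenerate $H$, write $\nu(H)=\#(L\cap\phi_H(L))$.

\begin{lemma}\label{lem:chain}
Let $H$ and $H'$ be nondegenerate, and let $\eta>0$. There are $\epsilon>0$ and a finite sequence of nondegenerate Hamiltonians $H=K_0,K_1,\dots,K_m=H'$ such that
\[
\|K_{j+1}-K_j\|<\epsilon\qquad\text{and}\qquad\epsilon\,\nu(K_j)\leq\eta\qquad\text{for all }j.
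\]
\end{lemma}

\begin{proof}
We first choose a smooth path $(H^s)_{s\in[0,1]}$ from $H$ to $H'$ such that
\[
\Phi\colon[0,1]\times L\to M,\qquad\Phi(s,p)=\phi_{H^s}(p),
\]
is transverse to $L$. To obtain one, start with any smooth path, and take functions $G_1,\dots,G_l$ whose Hamiltonian vector fields span every tangent space of $M$. Compose the flow of $H^s$ with the flow of $s(1-s)\sum\lambda_aG_a$. For small $\lambda\in\rr^l$ and $0<s<1$, the resulting map is a submersion in $\lambda$. At $s=0$ and $s=1$ transversality holds by nondegeneracy. By Sard's theorem, a generic small $\lambda$ gives the required path.

The set $Z=\Phi^{-1}(L)$ is a compact one-dimensional manifold. The regular values of the projection $Z\to[0,1]$ are the values of $s$ for which $H^s$ is nondegenerate, and they have full measure. Over such a value the fiber has $\nu(H^s)$ points. The area formula gives
\begin{equation}\label{eq:integrable}
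\int_0^1\nu(H^s)\,ds=\int_Z|ds|<\infty .
\end{equation}

Choose $\Lambda>0$ with $\|H^s-H^{s'}\|\leq\Lambda|s-s'|$, and put $c=\eta/(3\Lambda)$. For an integer $k\geq1$, let $U_k$ be the set of regular values $s$ with $\nu(H^s)>ck$. Its measure is at most
\[
\frac1{ck}\int_{U_k}\nu(H^s)\,ds ,
\]
and by (\ref{eq:integrable}) the integral tends to zero as $k\to\infty$. Fix $k$ so large that $U_k$ has measure less than $1/k$ and contains neither $0$ nor $1$.

Each interval $[(j-1)/k,j/k]$, $1\leq j\leq k$, then contains a regular value $s_j\notin U_k$. Set $s_0=0$, $s_{k+1}=1$, $K_j=H^{s_j}$ and $\epsilon=3\Lambda/k$. We get $\|K_{j+1}-K_j\|\leq2\Lambda/k<\epsilon$ and $\epsilon\,\nu(K_j)\leq3\Lambda c=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:invariance}]
For a regular pair $(H,J)$, let $\Delta_i(H,J)$ denote the right hand side of (\ref{eq:defect}). Consider
\[
C=CF(H,J;\Ecal),\qquad D=CF(H,J;\kk^e).
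\]
The complex $D$ is a sum of $e$ copies of $CF(H,J;\kk)$, so $\Delta_i(H,J)=r_i(C)-r_i(D)$. In each degree, the bases of $C$ and $D$ have the same multiset of actions. Hence $S(C)=S(D)$, and Proposition~\ref{prop:rank_formula} gives
\begin{equation}\label{eq:defect_Psi}
A\,\Delta_{-1}(H,J)=\Psi(C)-\Psi(D).
\end{equation}

Let $(H',J')$ be a second regular pair. Apply Lemma~\ref{lem:chain} with $\eta=A/(5e)$. Complete each $K_j$ to a regular pair $(K_j,J_j)$, with $J_0=J$ and $J_m=J'$. By Theorem~\ref{th:Floer}, consecutive complexes are $\epsilon$-interleaved, for both local systems. By Corollary~\ref{cor:continuity} and (\ref{eq:size_Floer}), passing from $j$ to $j+1$ changes each of $\Psi(C)$ and $\Psi(D)$ by at most
\[
\epsilon\,e\,\big(\nu(K_j)+\nu(K_{j+1})\big)\leq2e\eta=2A/5 .
\]
By (\ref{eq:defect_Psi}), the integer $\Delta_{-1}$ changes by at most $4/5$, so it does not change. Thus $\Delta_{-1}(H,J)=\Delta_{-1}(H',J')$.

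Finally, $\dim C_i=\dim D_i$, so (\ref{eq:rank_nullity}) gives
\[
\Delta_i(H,J)+\Delta_{i-1}(H,J)=e\,h_i(\kk)-h_i(\Ecal).
\]
The right hand side is independent of $(H,J)$, and the invariance of all the $\Delta_i$ follows by induction. If $\phi_H$ displaces $L$, then both complexes of $H$ are zero, so all the $\Delta_i$ vanish.
\end{proof}

\section{The rank defect and Morse homology}
\label{sec:Morse}

\subsection{Computation}\label{ssec:computation}

Fix the data of Theorem~\ref{th:Oh}. Filtering $CF(H^\circ,J^\circ;\Ecal)$ by powers of $T$ gives Oh's spectral sequence. The filtration is finite in each degree, so the spectral sequence converges to Floer homology. Its first page is $H_*(L;\Ecal)\otimes\kk[T,T^{-1}]$. The differential $\partial^k$ of the $k$-th page lowers the total degree by one, and raises the homological degree on $L$ by $kN-1$.

\begin{defi}\label{def:q_g}
Let $q_i(\Ecal)$ be the sum over $k\geq1$ of the ranks of $\partial^k$ from total degree $i+1$ to total degree $i$. With $b_j(\Ecal)=\dim H_j(L;\Ecal)$, set
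\begin{equation}
\chi_j(\Ecal)=\sum_{l=0}^j(-1)^{j-l}\,b_l(\Ecal),\qquad
g_i(\Ecal)=\sum_{\substack{0\leq j<n\\ j\equiv i\bmod N}}\chi_j(\Ecal).
\end{equation}
\end{defi}

Both $q_i$ and $g_i$ depend only on $i$ modulo $N$. Convergence of the spectral sequence gives
\begin{equation}\label{eq:total_homology}
\sum_{i=0}^{N-1}h_i(\Ecal)=\sum_{j=0}^n b_j(\Ecal)-2\sum_{i=0}^{N-1}q_i(\Ecal).
\end{equation}

\begin{prop}\label{prop:formula}
For a local system $\Ecal$ of rank $e$,
\begin{equation}\label{eq:formula}
\Delta_i(\Ecal)=e\,\big(g_i(\kk)-q_i(\kk)\big)-\big(g_i(\Ecal)-q_i(\Ecal)\big).
\end{equation}
\end{prop}

\begin{proof}
By Theorem~\ref{th:invariance} we may compute with $(H^\circ,J^\circ)$. Let $m_j$ be the number of critical points of index $j$, and let $\rho_j(\Ecal)$ be the rank of $d_0\colon CM_{j+1}(\Ecal)\to CM_j(\Ecal)$. This rank is zero unless $0\leq j<n$. From $e\,m_j=b_j(\Ecal)+\rho_j(\Ecal)+\rho_{j-1}(\Ecal)$ we obtain
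\begin{equation}\label{eq:Morse_rank}
\rho_j(\Ecal)=e\sum_{l=0}^j(-1)^{j-l}m_l-\chi_j(\Ecal).
\end{equation}

Consider any complex with a filtration that is finite in each degree. The associated graded space of its boundaries is itself filtered, and the successive quotients are the images of the differentials on the successive pages of the spectral sequence, starting with page zero. So the rank of the differential is the sum of the ranks on all pages. In our case this reads
\[
r_i(H^\circ,J^\circ;\Ecal)=\sum_{\substack{0\leq j<n\\ j\equiv i\bmod N}}\rho_j(\Ecal)+q_i(\Ecal).
\]
Substitute (\ref{eq:Morse_rank}), and subtract $e$ times the same identity for $\kk$. The terms containing the $m_l$ cancel, and (\ref{eq:formula}) remains.
\end{proof}

Since $r_i(H,J;\Ecal)\geq0$, every regular pair satisfies
\begin{equation}\label{eq:lower_bound}
r_i(H,J;\kk)\geq-\Delta_i(\Ecal)/e .
\end{equation}
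This is the source of our intersection bounds. The simplest one is the following.

\begin{cor}\label{cor:acyclic}
Suppose that $L$ has a local system $\Ecal$ with $H_*(L;\Ecal)=0$. If $\phi$ is Hamiltonian and $\phi(L)$ is transverse to $L$, then
\begin{equation}
\#\big(L\cap\phi(L)\big)\geq2\sum_{i=0}^{N-1}\max\big(0,-g_i(\kk)\big).
\end{equation}
\end{cor}

\begin{proof}
Here $g_i(\Ecal)=q_i(\Ecal)=0$. So (\ref{eq:formula}) and (\ref{eq:lower_bound}) give $r_i(H,J;\kk)\geq q_i(\kk)-g_i(\kk)\geq-g_i(\kk)$. The claim follows from (\ref{eq:size}) and (\ref{eq:size_Floer}).
\end{proof}

\subsection{Secondary Euler characteristics}\label{ssec:secondary}

\begin{proof}[Proof of Theorem~\ref{th:secondary}]
Let $\Ecal$ be any local system. As $2N-1>n$, the differentials $\partial^k$ vanish for $k\geq2$. As $L$ is displaceable, Floer homology is zero, so $\partial^1$ is exact. Let $s_j$ be the rank of
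\[
\partial^1\colon H_j(L;\Ecal)\to H_{j+N-1}(L;\Ecal).
\]
Exactness means that $b_j(\Ecal)=s_j+s_{j-N+1}$. In terms of the polynomials $P(t)=\sum b_j(\Ecal)t^j$ and $Q(t)=\sum s_jt^j$, this says
\begin{equation}\label{eq:PQ}
P(t)=(1+t^{N-1})\,Q(t).
\end{equation}
Since $N$ is even, $P(-1)=0$ and $P'(-1)=(N-1)\,Q(-1)$. It follows that
\[
\sum_{j=0}^{n-1}\chi_j(\Ecal)\,t^j=\frac{P(t)}{1+t}=(1-t+\dots+t^{N-2})\,Q(t).
\]
The rank $s_j$ contributes to $q_{j-1}(\Ecal)$. Therefore, in the ring $\zz[t]/(t^N-1)$,
\[
\sum_{i=0}^{N-1}\big(g_i(\Ecal)-q_i(\Ecal)\big)t^i=(1-t+\dots+t^{N-2}-t^{N-1})\,Q(t)=Q(-1)\sum_{i=0}^{N-1}(-t)^i .
\]
The last equality holds because multiplication by $t$ changes the sign of $\sum(-t)^i$ in this ring. Comparing constant terms,
\begin{equation}\label{eq:g_minus_q}
g_0(\Ecal)-q_0(\Ecal)=Q(-1)=\frac1{N-1}\sum_j(-1)^{j-1}j\,b_j(\Ecal).
\end{equation}

Now take for $\Ecal$ the pushforward to $L$ of the trivial local system on $\widetilde L$. It has rank $e$, and $H_*(L;\Ecal)=H_*(\widetilde L;\kk)$. Apply (\ref{eq:g_minus_q}) to $\Ecal$ and to $\kk$. Then (\ref{eq:formula}) becomes
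\[
(N-1)\,\Delta_0(\Ecal)=e\,\chi'(L)-\chi'(\widetilde L),
\]
and the left hand side is zero by Theorem~\ref{th:invariance}.
\end{proof}

\begin{cor}\label{cor:finite_pi1}
Suppose that $N=n-1$ and that $L$ is displaceable. Then every connected covering $\widetilde L\to L$ of finite degree $e$ satisfies
\begin{equation}
2-\dim H_1(\widetilde L;\Z{2})=e\,\big(2-\dim H_1(L;\Z{2})\big).
\end{equation}
In particular, if $\pi_1(L)$ is finite, then it has order at most two.
\end{cor}

\begin{proof}
We have $n\geq5$, so $2N>n+1$. For a connected finite covering, (\ref{eq:PQ}) shows that $Q$ has degree two, with $s_0=b_0=1$, $s_1=b_1$ and $s_2=b_n=1$. Thus $\chi'=(N-1)(2-b_1)$, and Theorem~\ref{th:secondary} gives the formula. If $\pi_1(L)$ is finite, the formula for the universal covering shows that its order divides $2$.
\end{proof}

\subsection{Counting intersection points}\label{ssec:counting}

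\begin{proof}[Proof of Theorem~\ref{th:bound}]
Let $\Gamma$ be a nontrivial finite quotient of $\pi_1(L)$. It is not a $2$-group, since $H_1(L;\Z{2})=0$. Hence it has a nontrivial irreducible representation over $\kk$: otherwise its regular representation would be unipotent, and all its elements would have order a power of $2$. Let $\Ecal$ be the corresponding local system, and $e$ its rank. This representation has no invariants and no coinvariants. By Poincar\'e duality,
\begin{equation}\label{eq:Betti}
b_0(\Ecal)=b_n(\Ecal)=0,\qquad b_0(\kk)=b_n(\kk)=1,\qquad b_1(\kk)=b_{n-1}(\kk)=0 .
\end{equation}

Since $N=n-1\geq4$, the only differentials of Oh's spectral sequence that can be nonzero are
\[
H_0\to H_{n-2},\qquad H_1\to H_{n-1},\qquad H_2\to H_n .
\]
Their ranks are $q_{-1}$, $q_0$ and $q_1$ respectively. By (\ref{eq:Betti}),
\begin{equation}\label{eq:q_vanish}
q_{-1}(\Ecal)=q_1(\Ecal)=0,\qquad q_i(\kk)=0\ \text{ for } i\not\equiv\pm1\bmod N .
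\end{equation}

In the range $0\leq j<n$, the only integer congruent to $1$ modulo $N$ is $1$, and the only one congruent to $-1$ is $n-2$. Since $\sum(-1)^jb_j(\Ecal)=e\,\chi(L)$, we get
\begin{align*}
g_1(\Ecal)&=b_1(\Ecal)-b_0(\Ecal),\\
g_{-1}(\Ecal)&=(-1)^n e\,\chi(L)+b_{n-1}(\Ecal)-b_n(\Ecal),
\end{align*}
and likewise for $\kk$, with $e$ replaced by $1$. So (\ref{eq:Betti}) gives $g_i(\Ecal)-e\,g_i(\kk)\geq e$ for $i=\pm1$. By Proposition~\ref{prop:formula} and (\ref{eq:q_vanish}),
\[
\Delta_i(\Ecal)\leq-e\,\big(1+q_i(\kk)\big)\qquad\text{for }i=\pm1 .
\]

Now let $\phi=\phi_H$ with $H$ nondegenerate, and choose a regular pair $(H,J)$. By (\ref{eq:lower_bound}) we have $r_i(H,J;\kk)\geq1+q_i(\kk)$ for $i=\pm1$, and these two classes are distinct modulo $N$. Put $q=q_1(\kk)+q_{-1}(\kk)$. Combining (\ref{eq:size_Floer}), (\ref{eq:size}), (\ref{eq:total_homology}) and (\ref{eq:q_vanish}), we obtain
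\begin{align*}
\#\big(L\cap\phi(L)\big)&\geq\sum_{i=0}^{N-1}h_i(\kk)+2r_1(H,J;\kk)+2r_{-1}(H,J;\kk)\\
&\geq\big(\dim H_*(L;\Z{2})-2q\big)+2(2+q)\\
&=\dim H_*(L;\Z{2})+4 .
\end{align*}
An empty intersection is transverse, so $L$ is non-displaceable.
\end{proof}

\section{Lagrangians in \texorpdfstring{$\CP^5$}{CP5}}
\label{sec:CP5}

\subsection{Symmetric unitary matrices}\label{ssec:model}

Let $V\cong\cc^6$ be the space of symmetric complex $3\times3$ matrices, with the Hermitian product $\operatorname{tr}(X\overline Y)$. The group $U(3)$ acts unitarily on $V$ by $g\cdot X=gXg^T$. The orbit of the identity is
\begin{equation}
\widehat L=\{X\in V: X\overline X=1\}\cong U(3)/O(3).
\end{equation}
Its tangent space at the identity consists of the purely imaginary symmetric matrices, so $\widehat L$ is Lagrangian. It lies in a sphere and is invariant under unit scalars. It therefore descends to a Lagrangian
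\[
\Lw=\widehat L/U(1)\subset\mathbb P(V)=\CP^5 .
\]

The matrices of determinant one in $\widehat L$ form the Wu manifold $W=SU(3)/SO(3)$. It is simply connected, its mod $2$ Poincar\'e polynomial is $1+t^2+t^3+t^5$, and $w_2(W)\neq0$. The Lagrangian $\Lw$ is the quotient of $W$ by the cube roots of unity, so $\pi_1(\Lw)=\Z{3}$.

We use the following result of Iriyeh.

\begin{theo}[{\cite[Theorem~6 and Section~4]{Iri}}]\label{th:Iriyeh}
A closed connected Lagrangian $L\subset\CP^5$ with $3H_1(L;\zz)=0$ is monotone, with minimal Maslov number $4$. Its mod $2$ Poincar\'e polynomial is $1+t^2+t^3+t^5$.
\end{theo}

The next proposition is not needed for Theorem~\ref{th:main}. It explains why Floer homology does not prove that theorem. The argument is a standard use of the closed--open map, as in \cite{BC,Smi}.

\begin{prop}\label{prop:narrow}
The Lagrangian $\Lw$ is not relatively spin. Its Floer homology in characteristic two vanishes for every choice of local systems.
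\end{prop}

\begin{proof}
Let $h$ be the hyperplane class. Its restriction to $\Lw$ is a torsion class, because $\Lw$ is Lagrangian. The torsion subgroup of $H^2(\Lw;\zz)$ is $\Z{3}$, so this restriction vanishes mod $2$. On the other hand $w_2(\Lw)\neq0$, as one sees by pulling back to $W$. Hence $w_2(\Lw)$ does not come from $\CP^5$, which is the first claim.

For the second claim we may take $\kk$ algebraically closed. Every representation of $\Z{3}$ is then a sum of characters, so it is enough to consider local systems of rank one. For each of them, the closed--open map from $QH^*(\CP^5)$ to the self-Floer cohomology ring is a unital ring homomorphism. In degrees less than the minimal Maslov number $4$, it factors on classical classes through restriction to $\Lw$ (see \cite[Sections~1.1 and 2.3]{Smi}). So it sends $h$ to zero. Since $h$ is invertible in quantum cohomology, the ring is zero. The Floer cohomology for a pair of local systems is a unital module over such a ring, so it vanishes too.
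\end{proof}

\subsection{A Morse function}\label{ssec:Morse_function}

\begin{lemma}\label{lem:eight}
There is a Morse function on $\Lw$ with exactly eight critical points.
\end{lemma}

\begin{proof}
Write the first row of $X\in\widehat L$ as $(a,b)$, with $a\in\cc$ and $b=(X_{12},X_{13})$. The function
\[
F=|a|^2=1-|b|^2
\]
descends to $\Lw$, and is invariant under $U(1)\times U(2)\subset U(3)$. We show that it is Morse--Bott.

The tangent vectors to $\widehat L$ at $X$ are the matrices $\xi X+X\xi^T$ with $\xi\in\mathfrak u(3)$. The derivative of $a$ in such a direction is
\[
2\,(\xi_{11}a+\xi_{12}X_{12}+\xi_{13}X_{13}).
\]
The entries $\xi_{12}$ and $\xi_{13}$ are arbitrary complex numbers, so $a\colon\widehat L\to\cc$ is a submersion wherever $b\neq0$. In that region, the critical set of $F$ is the nondegenerate minimum $\{a=0\}$.

The set $\{b=0\}$ consists of the block diagonal matrices $\operatorname{diag}(a,Y)$, with $|a|=1$ and $Y$ symmetric unitary. It has codimension two, and is the orbit of the identity under $U(1)\times U(2)$. Near the identity, write $X=e^{iR}$ with $R$ real symmetric. Then $F=1-R_{12}^2-R_{13}^2+O(|R|^3)$, so this maximum is nondegenerate as well.

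It remains to describe the two critical manifolds in $\Lw$. On the maximum we can normalize $a=1$, which identifies it with $U(2)/O(2)$. The determinant makes it an $S^2$-bundle over $S^1$. The minimum maps $U(2)$-equivariantly onto $\CP^1$ by $[X]\mapsto[b]$. The fiber over $[1:0]$ consists of the classes of the matrices
\[
\begin{pmatrix}0&z&0\\ z&0&0\\ 0&0&w\end{pmatrix},\qquad|z|=|w|=1 ,
\]
and is a circle. So the minimum is an $S^1$-bundle over $S^2$.

A Morse--Bott function can be perturbed to a Morse function whose critical points are those of any chosen Morse functions on its critical manifolds. Applied to the pullback of a height function, this gives a Morse function with four critical points on any sphere bundle over a sphere. Applied to $F$, it then gives a Morse function on $\Lw$ with $4+4$ critical points.
\end{proof}

\subsection{The minimal intersection number}\label{ssec:proof_main}

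\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:Iriyeh}, $L$ satisfies Assumption~\ref{ass:monotone} with $N=4=n-1$. Moreover $H_1(L;\Z{2})=0$ and $\dim H_*(L;\Z{2})=4$.

The group $H_1(L;\zz)$ is nonzero. Otherwise every class in $H_2(\CP^5,L;\zz)$ would come from $H_2(\CP^5;\zz)$, and all Maslov indices would be multiples of $12$. Hence $\pi_1(L)$ surjects onto $\Z{3}$. Theorem~\ref{th:bound} now shows that $L$ is non-displaceable, and that every transverse Hamiltonian image meets it in at least $4+4=8$ points.

This applies to $\Lw$, since $H_1(\Lw;\zz)=\Z{3}$. Let $f$ be the function of Lemma~\ref{lem:eight}. For small $\epsilon>0$, the graph of $\epsilon\,df$ in a Weinstein neighborhood is a Hamiltonian image of $\Lw$. It meets $\Lw$ transversely in exactly eight points.
\end{proof}

\begin{remark}\label{rem:explicit}
The non-displaceability of $\Lw$ also follows from Theorem~\ref{th:secondary}. Indeed $\chi'(\Lw)=\chi'(W)=6$, whereas the covering $W\to\Lw$ has degree three.

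The rank defect itself is easy to write down. Let $\Ecal$ be given by a nontrivial character $\Z{3}\to\mathbb F_4^\times$. The deck group of $W\to\Lw$ acts through the connected group $SU(3)$, hence trivially on homology, so $H_*(\Lw;\Ecal)=0$. For trivial coefficients,
\[
\frac{1+t^2+t^3+t^5}{1+t}=1-t+2t^2-t^3+t^4 ,
\]
so $(g_0,g_1,g_2,g_3)=(2,-1,2,-1)$. Proposition~\ref{prop:narrow} forces $(q_0,q_1,q_2,q_3)=(0,1,0,1)$. Thus $\Delta_i(\Ecal)=2\,(-1)^i$. For every regular pair we have two acyclic complexes with the same generators, and the ranks of their differentials differ by two in each degree.
\end{remark}

\begin{exam}\label{exam:products}
Let $k$ be odd, and let $K\subset(\CP^k)^-\times\CP^k$ be the diagonal, whose minimal Maslov number is $2k+2$. Scale the symplectic form so that $\Lw\times K$ is monotone. This product has minimal Maslov number $4$, and is narrow in characteristic two by the argument of Proposition~\ref{prop:narrow}. The pullback of the local system of Remark~\ref{rem:explicit} has zero homology. For trivial coefficients, the numbers $\chi_j$ are the coefficients of
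\[
(1-t+2t^2-t^3+t^4)(1+t^2+\dots+t^{2k}),
\]
so $g_1+g_3=-2(k+1)$. By Corollary~\ref{cor:acyclic}, $\Lw\times K$ meets every transverse Hamiltonian image in at least $4(k+1)$ points. This gives narrow non-displaceable Lagrangians in infinitely many dimensions.
\end{exam}

\begin{thebibliography}{CCGGO09}

\bibitem[AK18]{AK}
M.~Abouzaid and T.~Kragh, \emph{Simple homotopy equivalence of nearby Lagrangians}, Acta Math. \textbf{220} (2018), 207--237.

\bibitem[AO03]{AO}
A.~Amarzaya and Y.~Ohnita, \emph{Hamiltonian stability of certain minimal Lagrangian submanifolds in complex projective spaces}, Tohoku Math. J. \textbf{55} (2003), 583--610.

\bibitem[Bar94]{Bar}
S.~A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem[BB12]{BB}
O.~Bobrowski and M.~S. Borman, \emph{Euler integration of Gaussian random fields and persistent homology}, J. Topol. Anal. \textbf{4} (2012), 49--70.

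\bibitem[BC09]{BC}
P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds}, Geom. Topol. \textbf{13} (2009), 2881--2989.

\bibitem[Bir06]{Bir}
P.~Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. \textbf{16} (2006), 279--326.

\bibitem[BL15]{BL}
U.~Bauer and M.~Lesnick, \emph{Induced matchings and the algebraic stability of persistence barcodes}, J. Comput. Geom. \textbf{6} (2015), no.~2, 162--191.

\bibitem[CCGGO09]{CCGGO}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot, \emph{Proximity of persistence modules and their diagrams}, Proceedings of the 25th Annual Symposium on Computational Geometry, ACM, 2009, 237--246.

\bibitem[Cha15]{Cha}
F.~Charette, \emph{Quantum Reidemeister torsion, open Gromov--Witten invariants and a spectral sequence of Oh}, arXiv:1503.00460.

\bibitem[Cho04]{Cho}
C.-H. Cho, \emph{Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. (2004), no.~35, 1803--1843.

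\bibitem[Dam12]{Dam}
M.~Damian, \emph{Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian submanifolds}, Comment. Math. Helv. \textbf{87} (2012), 433--462.

\bibitem[EL15]{EL15}
J.~D. Evans and Y.~Lekili, \emph{Floer cohomology of the Chiang Lagrangian}, Selecta Math. (N.S.) \textbf{21} (2015), 1361--1404.

\bibitem[EL19]{EL19}
J.~D. Evans and Y.~Lekili, \emph{Generating the Fukaya categories of Hamiltonian $G$-manifolds}, J. Amer. Math. Soc. \textbf{32} (2019), 119--162.

\bibitem[Flo89]{Flo}
A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

\bibitem[Fuk97]{Fuk}
K.~Fukaya, \emph{The symplectic $s$-cobordism conjecture: a summary}, Geometry and physics (Aarhus, 1995), Lecture Notes in Pure and Appl. Math. \textbf{184}, Dekker, 1997, 209--219.

\bibitem[Iri14]{Iri}
H.~Iriyeh, \emph{Symplectic topology of Lagrangian submanifolds of $\mathbb{C}P^n$ with intermediate minimal Maslov numbers}, arXiv:1401.0777; Adv. Geom. \textbf{17} (2017), 247--264.

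\bibitem[Kon17]{Kon}
M.~Konstantinov, \emph{Higher rank local systems in Lagrangian Floer theory}, arXiv:1701.03624.

\bibitem[KS21]{KS}
A.~Kislev and E.~Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. \textbf{25} (2021), 3257--3350.

\bibitem[Lee05]{Lee}
Y.-J. Lee, \emph{Reidemeister torsion in Floer--Novikov theory and counting pseudo-holomorphic tori. I}, J. Symplectic Geom. \textbf{3} (2005), 221--311.

\bibitem[LZ18]{LZ}
R.~Leclercq and F.~Zapolsky, \emph{Spectral invariants for monotone Lagrangians}, J. Topol. Anal. \textbf{10} (2018), 627--700.

\bibitem[Oh93]{Oh93}
Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks. I}, Comm. Pure Appl. Math. \textbf{46} (1993), 949--993.

\bibitem[Oh96]{Oh96}
Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996), no.~7, 305--346.

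\bibitem[OP16]{OP}
K.~Ono and A.~Pajitnov, \emph{On the fixed points of a Hamiltonian diffeomorphism in presence of fundamental group}, Essays in mathematics and its applications, Springer, 2016, 199--228.

\bibitem[Ram15]{Ram}
N.~Ramachandran, \emph{Higher Euler characteristics}, arXiv:1509.05089.

\bibitem[SB\.Z26]{SBZ}
A.~Sawicki, A.~Bor\'owka and K.~\.Zyczkowski, \emph{Maximally entangled states are non-displaceable in prime-power local dimensions}, arXiv:2612.09574.

\bibitem[Smi19]{Smi}
J.~Smith, \emph{A monotone Lagrangian casebook}, arXiv:1905.04005.

\bibitem[Sul02]{Sul}
M.~G. Sullivan, \emph{$K$-theoretic invariants for Floer homology}, Geom. Funct. Anal. \textbf{12} (2002), 810--872.

\end{thebibliography}

\end{document}
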